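\documentclass[reqno,12pt,twoside]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nzero}{\mathbb N_0}

\begin{document}

\title{\Large On two problems of Erd\H{o}s and Nathanson concerning dense minimal asymptotic bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} For $h\geq2$ and $0<\alpha<1/h$, we construct an asymptotic basis $A$ of order $h$ and density $\alpha$ such that the removal of any one element leaves a set of positive density unrepresented. For $h\geq3$ this set is an infinite arithmetic progression, apart from finitely many integers. The error $A(x)-\alpha x$ can be made to grow arbitrarily slowly. We show that such a basis can have neither density $1/h$ nor bounded error. When only minimality is required, we obtain $A(x)=\alpha x+O(1)$ for every $0<\alpha<1/h$.

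\section{Introduction}

Write $\N=\{1,2,\ldots\}$ and $\Nzero=\N\cup\{0\}$. For $A\subseteq\Z$, let $A(x)=|A\cap[1,x]|$, and let $jA$ be the set of sums of $j$ elements of $A$, with repetitions allowed and $0A=\{0\}$. As an exception, $q\Z$, $q\N$ and $q\Nzero$ denote sets of multiples of $q$. We put
\[
d_L(A)=\liminf_{x\to\infty}\frac{A(x)}x,\qquad
d_U(A)=\limsup_{x\to\infty}\frac{A(x)}x.
\]
When these agree, their common value is the \emph{asymptotic density} $d(A)$.

A set $A\subseteq\Nzero$ is an \emph{asymptotic basis of order $h$} if $\N\setminus hA$ is finite. For $a\in A$, the set
\[
E_a=hA\setminus h(A\setminus\{a\})
\]
consists of the integers in $hA$ that cannot be represented without $a$. The basis is \emph{minimal} if every $E_a$ is infinite.

In 1988, Erd\H{o}s and Nathanson \cite{EN} found minimal asymptotic bases of order $h$ with density $1/h$, and with any density in $(0,1/(2h-2))$. They asked for every density in $(0,1/h)$. In 1989, Nathanson and S\'ark\"ozy \cite{NS} showed that the lower density cannot exceed $1/h$. In 2026, Chen and Yang \cite{CY} obtained every density in $(0,1/h)$ for $h\geq3$. Their theorem gives $A(x)=\alpha x+o(x)$, with all the sets $E_a$ infinite. More is known about the error when $\alpha=1/h$. Ja\'nczak and Schoen \cite{JS} made it bounded for $h=2$. For $h\geq3$, Chen, Ding and Zhang \cite{CDZ} proved that it can grow arbitrarily slowly but cannot be bounded.

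A second question of Erd\H{o}s and Nathanson concerns the size of the sets $E_a$ (see \cite[Problem 330]{Bloom}).\\
{\bf Problem.} Is there a minimal asymptotic basis $A$ of positive density such that $E_a$ has positive density for every $a\in A$?

To our knowledge, the version for order $2$ with upper densities was settled in 2026 by Turturean, in the discussion of that problem. Chen \cite{Chen} constructed asymptotic bases of order $h$ with $A(x)\asymp x^\theta$ and $E_a(x)\gg_a A(x)^{h-1}$, for $1/h<\theta\leq1/(h-1)$. At $\theta=1/(h-1)$ all the sets $E_a$ have positive lower density. The basis then has some positive lower density if $h=2$, and has density zero if $h\geq3$.

We answer the two questions with a single basis, for every order and with all the densities existing.

\begin{theorem}\label{thm1}
Let $h\geq2$, let $0<\alpha<1/h$, and let $\omega(x)\to\infty$ as $x\to\infty$. There is a minimal asymptotic basis $A$ of order $h$ such that
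\[
|A(x)-\alpha x|\leq\omega(x)
\]
for all large $x$, and $d(E_a)$ exists and is positive for every $a\in A$. If $h\geq3$, then moreover every $E_a$ is the union of an infinite arithmetic progression and a finite set.
\end{theorem}

For $h\geq3$ we can also allow density zero, and prescribe the lower and upper densities separately.

\begin{theorem}\label{thm2}
Let $h\geq3$ and $0\leq\alpha\leq\beta<1/h$. There is a minimal asymptotic basis $A$ of order $h$ with $d_L(A)=\alpha$ and $d_U(A)=\beta$ such that every $E_a$ is the union of an infinite arithmetic progression and a finite set.
\end{theorem}

The ranges of the densities, the error term and the restriction to $h\geq3$ are all best possible.

\begin{theorem}\label{thm3}
Let $A$ be an asymptotic basis of order $h\geq2$.
\begin{enumerate}
\item[(i)] If $d_U(E_a)>0$ for every $a\in A$, then $d_L(A)<1/h$ and $A$ has unbounded gaps. In particular, $A(x)-\alpha x$ is unbounded for every $\alpha$.
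\item[(ii)] If every $E_a$ contains an infinite arithmetic progression, then $h\geq3$ and $d_U(A)<1/h$.
\end{enumerate}
\end{theorem}

Note that $E_a\subseteq a+A$ when $h=2$. Hence the possible densities of an asymptotic basis of order $h$ in which every $E_a$ has positive density form exactly the interval $(0,1/2)$ for $h=2$, and $[0,1/h)$ for $h\geq3$.

Bounded error becomes possible if we ask only for minimality.

\begin{theorem}\label{thm4}
Let $h\geq2$ and $0<\alpha<1/h$. There is a minimal asymptotic basis $A$ of order $h$ with $A(x)=\alpha x+O(1)$.
\end{theorem}

Together with \cite{CDZ,NS}, this shows that for $h\geq3$ a minimal asymptotic basis with $A(x)=\alpha x+O(1)$ exists if and only if $0<\alpha<1/h$.

From \cite{CY,EN} we take the idea of combining many multiples of $h$ with a lacunary set, and of making each element necessary for some integers congruent to $-1$ modulo $h$. As in \cite{Chen}, each element will be alone in its class modulo a prime assigned to it. The main new ingredient is the system of congruences \eqref{eq:u}. It allows us to reserve a whole residue class for each element while deleting only a small proportion of the multiples of $h$.

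Throughout, $k=h-1$. We call $G\subseteq\N$ \emph{lacunary} if $b'\geq4hb$ whenever $b,b'\in G$ and $b<b'$.

\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2}}

\begin{lemma}\label{lem:lac}
Let $G$ be lacunary.
\begin{enumerate}
\item[(i)] Take two sums, each of at most $2h$ elements of $G$. If $b$ is the largest element occurring in them with different multiplicities, then their values differ by at least $b/2$.
\item[(ii)] Let $U\subseteq G$, $|U|=k$, $a\in\N$ and $w=a+\sum_{u\in U}u$. If $\tau$ is a sum of at most $h$ elements of $G$ from which some element of $U$ is absent, then $|w-\tau|\geq\frac12\min U-a$.
\item[(iii)] If $F\subseteq G$ is finite and nonempty, and $e\neq0$, then $|kF\cap(e+kG)|\leq|F|^{k-1}$.
\item[(iv)] Any $\ell$ consecutive integers include $O_h((\log2\ell)^k)$ elements of $G\cup kG$.
\end{enumerate}
\end{lemma}

\begin{proof}
After the common terms are cancelled, one sum in (i) is at least $b$ and the other is at most $2h\cdot b/(4h)$. This proves (i), and (ii) follows.

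For (iii), fix $\sigma_0\in kF$ and $\tau_0\in kG$ with $\sigma_0=e+\tau_0$, if there are any. As $e\neq0$, some $b$ occurs more often in $\sigma_0$ than in $\tau_0$. Every solution of $\sigma=e+\tau$ satisfies $\sigma+\tau_0=\sigma_0+\tau$, so $b$ occurs in $\sigma$ by (i). This leaves at most $|F|^{k-1}$ choices for $\sigma$.

By (i), two sums in the interval in (iv) agree in all their terms greater than $2\ell$. Since $G(2\ell)=O(\log2\ell)$, (iv) follows.
\end{proof}

The next lemma controls the counting function of a set chosen greedily.

\begin{lemma}\label{lem:greedy}
Let $A,S,T\subseteq\N$, and let $f:\Nzero\to\mathbb R$ satisfy $f(0)=0$. Suppose that $A(n-1)<f(n)$ for $n\in A\setminus S$, and that $A(n-1)\geq f(n)$ for $n\in h\N\setminus(A\cup T)$. Then for each $x\in\N$ there are integers $y,z\in[0,x]$ with
\[
f(z)+\frac{x-z}h-\bigl(T(x)-T(z)\bigr)-1\leq A(x)\leq f(y)+S(x)-S(y)+1.
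\]
\end{lemma}

\begin{proof}
Let $y$ and $z$ be the largest elements not exceeding $x$ of $A\setminus S$ and $h\N\setminus(A\cup T)$, respectively, with the value $0$ when there is no such element. Then $A(y)\leq f(y)+1$ and $A\cap(y,x]\subseteq S$. Also $A(z)\geq f(z)$, and every multiple of $h$ in $(z,x]$ lies in $A\cup T$.
\end{proof}

We now construct the sets used in the rest of this section. Fix $0<\eta\leq1/10$ and a nondecreasing function $\psi:[0,\infty)\to[1,\infty)$ tending to infinity. Let $a_1<a_2<\cdots$ be the positive integers congruent to $0$ or $1$ modulo $h$. Put $Q_0=h$ and $F_0=B_0=\{1,4h\}$. For $s=1,2,\ldots$, carry out the following three steps.

\emph{Step 1.} Choose $m_s$ so large that
\begin{equation}\label{eq:m}
m_s^k>k!\,h^2\gamma_s^{k-1},\qquad\text{where }\ \gamma_s=|F_{s-1}|+hm_s|B_{s-1}|+h.
\end{equation}
For each $b\in B_{s-1}$, choose $m_s$ integers in each of the $h$ classes modulo $hQ_{s-1}$ contained in $b+Q_{s-1}\Z$. Let $B_s$ be the set of all these integers. We take them distinct, larger than $a_s$ and $\max F_{s-1}$, and such that $F_s=F_{s-1}\cup B_s$ is lacunary. Put
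\[
N_s=2h\max B_s,\qquad K_s=sh^2\gamma_s^{h+1}.
\]

\emph{Step 2.} Choose an integer $v_s\geq N_s$ so large that
\begin{equation}\label{eq:v}
\frac{3K_s}{v_s}\leq\frac{\eta}{2^sQ_{s-1}},\qquad K_s\leq2^{-s}\psi(v_s/2).
\end{equation}
By the Chinese remainder theorem, choose a lacunary set $U_s=\{u_{s,1},\ldots,u_{s,k}\}$ of $k$ integers, all at least $4v_s$, such that
\[
u_{s,1}\equiv1-a_s\pmod h,\qquad u_{s,i}\equiv1\pmod h\quad(2\leq i\leq k),
\]
and, for the primes chosen at each earlier stage $1\leq t<s$,
\begin{equation}\label{eq:u}
q_t\mid u_{s,i},\qquad p_{t,i}\mid a_s+u_{s,i},\qquad p_{t,j}\mid u_{s,i}\quad(j\neq i).
\end{equation}
Put
\[
w_s=a_s+u_{s,1}+\cdots+u_{s,k},\qquad G_s=\{0\}\cup F_s\cup U_s.
\]
Then $F_s\cup U_s$ is lacunary, $|G_s|=\gamma_s$ and $G_s\subseteq[0,w_s]$.

\emph{Step 3.} Choose distinct primes $q_s,p_{s,1},\ldots,p_{s,k}>4hw_s$. By \eqref{eq:v} they exceed $Q_{s-1}$. Put
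\[
Q_s=hQ_{s-1}q_sp_{s,1}\cdots p_{s,k},\qquad P_s=w_s+Q_s\Z.
\]
Thus $Q_s/h^{s+1}$ is an integer coprime to $h$.

The class $P_s$ will be reserved for $a_s$. By Step 2,
\begin{equation}\label{eq:P}
n\in P_s\quad\Longrightarrow\quad n\equiv-1\pmod h\quad\text{and}\quad p_{t,j}\mid n\quad(t<s,\ 1\leq j\leq k).
\end{equation}
Since $p_{t,1}\nmid w_t$, the classes $P_s$ are pairwise disjoint. Also $P_s\cap\N=w_s+Q_s\Nzero$.

Next we describe the integers to be deleted. Let $D_s$ be the set of $x\in\Z$ satisfying at least one of the congruences
\begin{align}
x&\equiv-u-g\pmod{p_{s,j}}&&(u\in U_s,\ g\in(k-1)G_s,\ 1\leq j\leq k),\label{eq:D1}\\
x&\equiv w_s-u-g\pmod{q_s}&&(u\in U_s\cup\{0\},\ g\in(k-1)G_s),\label{eq:D2}
\end{align}
and put
\[
W_s=P_s-kF_s,\qquad H_s=\bigl((D_s\cup W_s)\cap\N\bigr)\setminus\{a_s\}.
\]
The set $D_s\cup W_s$ is a union of at most $h^2\gamma_s^k$ residue classes, whose moduli divide $Q_s$ and exceed $4hw_s$. A positive solution of \eqref{eq:D1} is at least $p_{s,j}-kw_s>v_s$. If $\tau\in kG_s$, then Lemma~\ref{lem:lac}(ii) gives either $w_s-\tau=a_s$ or $v_s<|w_s-\tau|\leq kw_s$, and the second alternative holds for $\tau\in kF_s$. Therefore
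\begin{equation}\label{eq:H}
W_s\cap\N\subseteq H_s\subseteq(v_s,\infty).
\end{equation}

Call a set of integers \emph{$s$-thin} if it lies in $(v_s/2,\infty)$ and is covered by $K_s$ residue classes with moduli at least $v_s$. If $T$ is $s$-thin and $0\leq y\leq x$ are integers, then $T(x)-T(y)\leq K_s((x-y)/v_s+1)$, and $T(x)=0$ unless $x>v_s/2$. Hence \eqref{eq:v} gives
\begin{equation}\label{eq:thin}
T(x)\leq\frac{\eta x}{2^sQ_{s-1}},\qquad
T(x)-T(y)\leq2^{-s}\bigl(\eta(x-y)+\psi(x)\bigr).
\end{equation}

Finally, let $L_0=h\N$ and $L_t=U_t+Q_t\Nzero$ for $t\geq1$. For $t\geq0$, put
\[
X_t=L_t\setminus\bigcup_{s>t}(D_s\setminus\{a_s\}),\qquad
L_t^*=L_t\setminus\bigcup_{s>t}H_s\subseteq X_t.
\]
We also write $X_\infty=B=\bigcup_{s\geq0}B_s$. The set $B$ is lacunary, and $H_s$ and $L_s$ are $s$-thin for $s\geq1$.

\begin{lemma}\label{lem:private}
Let $s\geq1$ and $0\leq t_1\leq\cdots\leq t_h\leq\infty$. Suppose that $x_i\in X_{t_i}\setminus\{a_s\}$ for $1\leq i\leq h$, and that $x_1+\cdots+x_h\in P_s$. Then $t_1<s$, $t_2=\infty$ and $x_1\in W_s$.
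\end{lemma}

\begin{proof}
For each integer $t\geq1$, the construction has the following properties.
\begin{enumerate}
\item[(a)] An element of $X_t$ is congruent modulo $Q_t$ to an element of $U_t$.
\item[(b)] If $t<r<\infty$, then an element of $X_r$ is divisible by $q_t$ and by all but at most one of $p_{t,1},\ldots,p_{t,k}$.
\item[(c)] An element of $B$ either lies in $F_t$ or is congruent modulo $Q_t$ to an element of $B_t$.
\end{enumerate}
Each $x_i$ is $0$ or $1$ modulo $h$, and their sum is $-1$ modulo $h$. So exactly one of them is divisible by $h$, and hence $t_2\geq1$.

Suppose that $t=t_2<s$. At most $k-1$ indices $i$ satisfy $t<t_i<\infty$. By (b), one of the $k$ primes $p=p_{t,j}$ divides $x_i$ for all these indices. By (a), (c) and \eqref{eq:P},
\[
x_1+u+g\equiv0\pmod p
\]
for some $u\in U_t$ and $g\in(k-1)G_t$. Thus $x_1\in D_t$. If $t_1<t$, this forces $x_1=a_t$. If $t_1=t$, then $x_1$ is congruent modulo $p$ to an element of $U_t$. In both cases $p$ divides an integer in $[1,hw_t]$, which is impossible. Therefore $t_2\geq s$.

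Whenever $t_i\geq s$, we have $x_i\equiv g_i\pmod{q_s}$, where $g_i\in U_s\cup\{0\}$ if $t_i<\infty$, and $g_i\in F_s\setminus\{a_s\}$ if $t_i=\infty$. Here we used (a)--(c) and $a_s\notin B_s$. In particular, $g_i\neq a_s$.

If $t_1\geq s$, then $w_s=g_1+\cdots+g_h$, since the two sides are congruent modulo $q_s$ and lie in $[0,hw_s]$. By Lemma~\ref{lem:lac}(ii), all $k$ elements of $U_s$ occur in this sum. The remaining term is then $a_s$, a contradiction. Hence $t_1<s$, and so $x_1\notin D_s$.

If $t_2<\infty$, then $x_1$ satisfies \eqref{eq:D2} with $u=g_2$, again a contradiction. Thus $x_2,\ldots,x_h\in B$, and (c) gives $x_1\in W_s$.
\end{proof}

Let $n\in\Z$ and $s\geq0$. We say that $\sigma\in kB_s$ is \emph{$s$-good for $n$} if $h^{s+1}\mid n-\sigma$ and, for every $1\leq t\leq s$,
\[
n-\sigma\notin D_t,\qquad\text{and}\qquad n-\sigma\notin W_t\ \text{ unless }n\in P_t.
\]

\begin{lemma}\label{lem:lift}
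Let $n\in\Z$.
\begin{enumerate}
\item[(i)] There is a $0$-good sum for $n$. If $\sigma$ is $(s-1)$-good for $n$, then there is an $s$-good sum $\sigma'\equiv\sigma\pmod{Q_{s-1}}$.
\item[(ii)] If $r\geq1$, $N_r\leq n<N_{r+1}$ and $\sigma$ is $r$-good for $n$, then $x=n-\sigma$ satisfies $x\geq n/2$ and $x\in X_0$. Moreover, $x\notin W_t$ for all $t\geq1$ with $n\notin P_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $kB_0$ meets every class modulo $h$, so a $0$-good sum exists. Let $\sigma=b_1+\cdots+b_k$, with $b_i\in B_{s-1}$, be $(s-1)$-good. As $Q_{s-1}/h^s$ is coprime to $h$, there is an integer $c$ with $h^{s+1}\mid n-\sigma-cQ_{s-1}$. Consider the sums $\sigma'=b_1'+\cdots+b_k'$ with $b_i'\in B_s$ and
\[
b_1'\equiv b_1+cQ_{s-1},\qquad b_i'\equiv b_i\quad(i\geq2)\pmod{hQ_{s-1}}.
\]
Each is congruent to $\sigma$ modulo $Q_{s-1}$, and so satisfies the conditions for $t<s$. Each also has $h^{s+1}\mid n-\sigma'$. By Lemma~\ref{lem:lac}(i), these sums take at least $m_s^k/k!$ values. The values lie in $[1,w_s]$, so they are distinct modulo each prime of stage $s$. Thus at most $(k^2+h)\gamma_s^{k-1}$ of them have $n-\sigma'\in D_s$.

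Suppose that $n\notin P_s$ and $n-\sigma'\in W_s$. Then $\sigma'-\tau\equiv n-w_s\pmod{Q_s}$ for some $\tau\in kF_s$. The integer $\sigma'-\tau$ is nonzero, and it is determined by $n$ because $|\sigma'-\tau|<Q_s/2$. By Lemma~\ref{lem:lac}(iii), this happens for at most $\gamma_s^{k-1}$ values of $\sigma'$. Since $k^2+h+1\leq h^2$, inequality \eqref{eq:m} shows that an $s$-good sum remains.

In (ii) we have $\sigma\leq N_r/2$, so $x\geq n/2$. The conditions involving $D_t$ and $W_t$ hold for $t\leq r$ by definition. For $t>r$ they follow from \eqref{eq:H}, since $x<N_{r+1}\leq v_t$.
\end{proof}

The next two lemmas provide the representations of the integers in the reserved classes.

\begin{lemma}\label{lem:three}
Let $h\geq3$ and $t\geq1$. There is a set $A_t\subseteq L_t^*$ with $d(A_t)=0$ and $P_t\cap\N\subseteq a_t+kA_t$ such that, for every integer $a$, all large elements of $P_t$ lie in $a_t+k(A_t\setminus\{a\})$.
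\end{lemma}

\begin{proof}
Let $Y$ be the set of $y\in\Nzero$ with $U_t+Q_ty\subseteq L_t^*$. Since $U_t\subseteq[1,Q_t)$, inequality \eqref{eq:thin} gives
\[
|\{0,\ldots,z\}\setminus Y|\leq\sum_{s>t}H_s\bigl(Q_t(z+1)\bigr)\leq\frac{z+1}{20}\qquad(z\in\Nzero).
\]
Hence $0,1\in Y$ and $Y+Y=\Nzero$. Moreover, for large $z$ there are at least $z/4$ integers $y\in[z/10,z/2)$ with $y,z-y\in Y$.

Keep each $y\in Y$ independently with probability $(y+1)^{-1/3}$. The probability that none of the above pairs is kept is at most $\exp(-z(z+1)^{-2/3}/4)$, which is summable in $z$. The sum of $1/(y+1)$ over the elements kept has finite expectation, so almost surely they have density zero. By the Borel--Cantelli lemma, there is a set $Y'\subseteq Y$ of density zero such that every large $z$ is a sum of two elements of $Y'$, both at least $z/10$. After adding finitely many elements of $Y$, we also have $0,1\in Y'$ and $Y'+Y'=\Nzero$.

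Put $A_t=\{u+Q_ty:u\in U_t,\ y\in Y'\}$. As $k\geq2$, every $z\in\Nzero$ has the form $y_1+\cdots+y_k$ with $y_i\in Y'$, and then
\[
w_t+Q_tz=a_t+\sum_{i=1}^k(u_{t,i}+Q_ty_i).
\]
For large $z$, we can first choose $y_i\in\{0,1\}$ with $u_{t,i}+Q_ty_i\neq a$ for $3\leq i\leq k$, and then choose $y_1,y_2>a$.
\end{proof}

For $h=2$, the set $a_t+L_t^*$ misses a part of $P_t\cap\N$. We cover this part by further elements, which must create few other sums in $P_t$.

\begin{lemma}\label{lem:two}
Let $h=2$. There are sets $V_t\subseteq X_0\setminus\{a_t\}$, $t\geq1$, with the following properties.
\begin{enumerate}
\item[(i)] We have $V_t\cap W_r=\emptyset$ for $r\neq t$. The set $V=\bigcup_tV_t$ is a union of $s$-thin sets, one for each $s\geq2$.
\item[(ii)] If $n\in P_t$, $N_r\leq n<N_{r+1}$ and $n-a_t\notin L_t^*$, then $n\in V_t+B_r$.
\item[(iii)] The set $P_t\setminus\bigl(V_t+(B\setminus\{a_t\})\bigr)$ has a positive asymptotic density.
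\end{enumerate}
\end{lemma}

\begin{proof}
For $1\leq t<s$, let $R_{t,s}$ be the set of multiples of $2^{s+1}$ in
\[
a_t+(D_s\cup W_s)-F_s
\]
which lie in no $D_r$ with $r\leq s$, and in no $W_r$ with $r\leq s$, $r\neq t$. This set is periodic modulo $Q_s$. Put
\[
V_{t,s}=\bigl(R_{t,s}\cap(v_s/2,\infty)\bigr)\setminus\bigcup_{r>s}H_r,\qquad V_t=\bigcup_{s>t}V_{t,s}.
\]
Then $V_t\subseteq X_0\setminus\{a_t\}$, and $V_t$ misses $W_r$ for $r\neq t$. The set $\bigcup_{t<s}V_{t,s}$ is covered by $4s\gamma_s^2\leq K_s$ translates of classes of $D_s\cup W_s$, so it is $s$-thin. This proves (i).

We claim that
\begin{equation}\label{eq:claim}
n\in P_t\cap(R_{t,s}+B_s),\quad n>v_s,\quad N_r\leq n<N_{r+1}
\quad\Longrightarrow\quad n\in V_{t,s}+B_r.
\end{equation}
Indeed, $r\geq s$, and any $b\in B_s$ with $n-b\in R_{t,s}$ is $s$-good for $n$. By Lemma~\ref{lem:lift}(i), there is an $r$-good $b'\equiv b\pmod{Q_s}$. Then $n-b'\in R_{t,s}$. By Lemma~\ref{lem:lift}(ii), $n-b'>v_s/2$, and $n-b'\notin H_j$ for $j>s$ because $n\notin P_j$. This proves \eqref{eq:claim}.

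In (ii) we have $n-a_t\in L_t$, so $n-a_t\in H_s$ for some $s>t$. Thus $n>v_s$. If $b$ is $s$-good for $n$, then $n-b\in R_{t,s}$. Now \eqref{eq:claim} gives (ii).

For (iii), call a set \emph{regular} if, for every $\varepsilon>0$, its symmetric difference with some periodic set has upper density less than $\varepsilon$. A regular set has an asymptotic density. Regularity is preserved by translations and finite Boolean operations. By \eqref{eq:thin}, a union of regular $s$-thin sets, at most one for each $s$, is regular. In particular, $\bigcup_{r>s}H_r$ is regular, and hence so is $V_{t,s}$.

Fix $t$, and for $s>t$ put
\[
T_s=P_t\cap\bigl(V_{t,s}+(B\setminus\{a_t\})\bigr).
\]
Each element of $B_r$ with $r\geq s$ exceeds $a_t$ and is congruent modulo $Q_s$ to an element of $B_s$. Therefore $T_s$ is covered by $4\gamma_s^3\leq K_s$ translates of classes of $D_s\cup W_s$, and it is $s$-thin. Together with \eqref{eq:claim}, the same fact shows that $T_s$ agrees beyond $v_s$ with
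\[
P_t\cap\Bigl((R_{t,s}+B_s)\cup\bigl(V_{t,s}+(F_{s-1}\setminus\{a_t\})\bigr)\Bigr).
\]
Hence $T_s$ is regular. The set in (iii) is $P_t\setminus\bigcup_{s>t}T_s$, so it is regular too. By \eqref{eq:thin}, its density is at least
\[
\frac1{Q_t}-\sum_{s>t}\frac{\eta}{2^sQ_{s-1}}\geq\frac{1-\eta}{Q_t}>0.\qedhere
\]
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm1} and~\ref{thm2}]
If $h\geq3$, take the sets $A_t$, $t\geq1$, from Lemma~\ref{lem:three}, and put $V=\emptyset$. If $h=2$, put $A_t=L_t^*$ for $t\geq1$, and take $V$ from Lemma~\ref{lem:two}. Let
\[
M=B\cup V\cup\bigcup_{t\geq1}A_t,\qquad
C=\bigcup_{r\geq1}\{x\in\N:x<N_{r+1},\ h^{r+1}\mid x\}.
\]
Let $f:\Nzero\to\mathbb R$ satisfy $f(0)=0$. We specify $f$, $\eta$ and $\psi$ at the end of the proof.

We define $A\subseteq\N$ recursively. Call $x$ \emph{available} if $x\in X_0$ and $x\notin W_s$ for every $s$ with $a_s\in A$. By \eqref{eq:H}, every positive element of $W_s$ exceeds $a_s$. So the availability of $x$ depends only on $A\cap[1,x-1]$. We put $x$ in $A$ if and only if one of the following holds:
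\begin{enumerate}
\item[(1)] $x\in M$;
\item[(2)] $x$ is available, and either $x\in C$ or $A(x-1)<f(x)$.
\end{enumerate}
Let $A_0$ be the set of available elements of $A$, so that $A=B\cup V\cup\bigcup_{t\geq0}A_t$. Every element of $A$ is $0$ or $1$ modulo $h$, and hence is one of the numbers $a_s$.

Fix $a=a_s\in A$. We show that every $n\geq N_1$ lies in $hA$, and that every large $n\notin P_s$ lies in $h(A\setminus\{a\})$. Let $N_r\leq n<N_{r+1}$.

\emph{Case 1: $n$ lies in no $P_t$ with $a_t\in A$.} Let $\sigma$ be $r$-good for $n$. By Lemma~\ref{lem:lift}(ii), $n-\sigma$ is available and lies in $C$. So $n$ is a sum of $h$ elements of $A$, each at least $\min\{n/2,\min B_r\}$. This bound exceeds $a$ for large $n$.

\emph{Case 2: $n\in P_t$, $a_t\in A$ and $h\geq3$.} By Lemma~\ref{lem:three}, $n\in a_t+kA_t$. If $t>s$, then all the terms of this representation exceed $a$. For each of the finitely many $t<s$, the same lemma gives a representation without $a$ when $n$ is large.

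\emph{Case 3: $n\in P_t$, $a_t\in A$ and $h=2$.} By Lemma~\ref{lem:two}(ii), either $n\in a_t+A_t$ or $n\in V_t+B_r$. In the first case $n-a_t>n/2$, because $n\geq w_t>2a_t$. In the second case both terms are at least $\min\{n/2,\min B_r\}$. So $a$ is not used if $t\neq s$ and $n$ is large.

Thus $A$ is an asymptotic basis of order $h$, and $E_a\setminus P_s$ is finite.

Now suppose that an element of $P_s$ is a sum of $h$ elements of $A\setminus\{a\}$. Assign each summand to one of the sets $B$, $V$, $A_t$ containing it. Apply Lemma~\ref{lem:private}, using $B=X_\infty$, $V\subseteq X_0$ and $A_t\subseteq X_t$. It shows that one summand lies in $W_s$ and was assigned to $V$ or to some $A_t$ with $t<s$, and that the others lie in $B$. But $A_t\cap W_s=\emptyset$ for $0\leq t<s$. Hence this summand lies in $V\cap W_s$.

For $h\geq3$ this is impossible. In that case $E_a$ is the union of $w_s+Q_s\Nzero$ and a finite set. For $h=2$ the summand lies in $V_s$, by Lemma~\ref{lem:two}(i). Conversely, $V_s+(B\setminus\{a\})\subseteq2(A\setminus\{a\})$. So $E_a$ differs by a finite set from
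\[
(P_s\cap\N)\setminus\bigl(V_s+(B\setminus\{a\})\bigr),
\]
and it has a positive asymptotic density by Lemma~\ref{lem:two}(iii). In both cases $A$ is minimal.

It remains to estimate $A(x)$. Put $S=M\cup C$ and $T=\bigcup_sH_s$. Every element of $h\N\setminus T$ is available, so Lemma~\ref{lem:greedy} applies. The set $B$ is lacunary, and for each $j$ all but finitely many elements of $C$ are divisible by $h^j$. Hence, for every $\varepsilon>0$, any $\ell$ consecutive integers include at most $\varepsilon\ell+O_\varepsilon(1)$ elements of $B\cup C$. Summing \eqref{eq:thin} over $s$, we obtain, for integers $0\leq y\leq x$,
\begin{align}
S(x)-S(y)&\leq3\eta(x-y)+2\psi(x)+O(1),\label{eq:S}\\
T(x)-T(y)&\leq\eta(x-y)+\psi(x).\label{eq:T}
\end{align}

For Theorem~\ref{thm1}, take $f(n)=\alpha n$, choose $\eta$ with $3\eta\leq\alpha\leq1/h-\eta$, and choose $\psi(x)=o(\omega(x))$. Lemma~\ref{lem:greedy}, \eqref{eq:S} and \eqref{eq:T} give $A(x)=\alpha x+O(\psi(x))$, as required.

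For Theorem~\ref{thm2}, choose $\eta\leq1/h-\beta$ and $\psi(x)=\log(x+3)$. Put $f(1)=0$. For $j!<n\leq(j+1)!$, let $f(n)-f(n-1)$ be $\alpha$ if $j$ is odd and $\beta$ if $j$ is even. Then $f(n)/n$ has lower limit $\alpha$ and upper limit $\beta$. Here $V=\emptyset$, and each $A_t$ with $t\geq1$ is $t$-thin and has density zero. So $d(S)=0$ by \eqref{eq:thin}. Lemma~\ref{lem:greedy} and \eqref{eq:T} give
\[
f(x)-\psi(x)-1\leq A(x)\leq f(x)+S(x)+1\qquad(x\in\N).
\]
Therefore $d_L(A)=\alpha$ and $d_U(A)=\beta$.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}

As in \cite{NS}, the bounds for the density rest on Kneser's theorems.

\begin{lemma}[{See \cite{Kneser} and \cite[Chapter 4]{Nbook}}]\label{lem:kneser}
Let $h\geq2$.
\begin{enumerate}
\item[(i)] If $Z\subseteq\Nzero$ and $d_L(hZ)<h\,d_L(Z)$, then there is $g\in\N$ such that $hZ$ agrees from some point on with a union of classes modulo $g$.
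\item[(ii)] If $Z$ is a nonempty subset of a finite abelian group and $hZ$ has trivial stabilizer, then $|hZ|\geq h|Z|-(h-1)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:upper}
Let $A$ be an asymptotic basis of order $h\geq2$. If $E_a$ contains an infinite arithmetic progression for infinitely many $a\in A$, then $d_U(A)<1/h$.
\end{lemma}

\begin{proof}
Let $A^*$ be the set of these elements, and suppose that $d_U(A)\geq1/h$. For $a\in A^*$, the set $h(A\setminus\{a\})$ meets some residue class in only finitely many integers. So it misses a class to a larger modulus altogether. Let $g_a$ be the least modulus for which it misses a class, and let $Z$ be the image of $A\setminus\{a\}$ in $\Z/g_a\Z$. By the choice of $g_a$, the set $hZ$ has trivial stabilizer. Lemma~\ref{lem:kneser}(ii) gives $h|Z|-(h-1)\leq g_a-1$. Hence the periodic set $J_a=(A\setminus\{a\})+g_a\Z$ satisfies
\begin{equation}\label{eq:J}
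d(J_a)-\frac1{g_a}<\frac1h\leq d_U(A).
\end{equation}
Since $hA$ meets every class modulo $g_a$, we have $A\cap(a+g_a\Z)=\{a\}$. Thus a given $g$ equals $g_a$ for at most $g$ elements $a$, and so $g_a\to\infty$ as $a\to\infty$ in $A^*$.

Fix $a\in A^*$ and write $g=g_a$. There is a divisor $e$ of $g$ such that $\gcd(g,g_b)=e$ for infinitely many $b\in A^*\setminus\{a\}$. For each such $b$, we have $a+g_b\Z\subseteq J_b$ and $A\subseteq J_b\cup\{b\}$. By \eqref{eq:J} for $b$, the class $a+g_b\Z$ contains infinitely many elements of $A$. We may therefore fix distinct $c_1,\ldots,c_g\in A\cap(a+e\Z)$.

Now take such a $b$ with $b,g_b>\max_ic_i$. The sets
\[
(c_i+g_b\Z)\cap(a+g\Z)\qquad(1\leq i\leq g)
\]
are $g$ disjoint residue classes modulo $gg_b/e$. They lie in $J_b$ and contain no element of $A\setminus\{a\}$. Hence $d_U(A)\leq d(J_b)-1/g_b$, contrary to \eqref{eq:J}.
\end{proof}

The next lemma is a standard consequence of the existence of idempotent ultrafilters. A related statement about residue classes is \cite[Lemma 4]{CDZ}.

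\begin{lemma}\label{lem:gaps}
If an infinite set $A\subseteq\Nzero$ has bounded gaps, then there are $a\in A$ and positive integers $y_1<y_2<\cdots$ such that $a+y_j-y_i\in A$ whenever $i<j$.
\end{lemma}

\begin{proof}
In this proof $Z-z$ means $\{n\in\N:n+z\in Z\}$. There is an ultrafilter $\mathcal U$ on $\N$ such that every $Z\in\mathcal U$ satisfies $\{z\in\N:Z-z\in\mathcal U\}\in\mathcal U$ and contains all nonempty finite subsums of some infinite sequence in $\N$; see \cite[Theorems 2.5 and 5.8]{HS}. Finitely many of the sets $A-t$, $t\in\Nzero$, cover $\N$. So one of them, say $Z=A-t$, belongs to $\mathcal U$. Choose $z\in Z$ with $Z-z\in\mathcal U$, and put $a=t+z$. Then $a\in A$ and $A-a\in\mathcal U$. Take for $y_1,y_2,\ldots$ the partial sums of a sequence whose finite subsums lie in $A-a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
(i) Suppose that $d_L(A)\geq1/h$. For every $a\in A$,
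\[
d_L\bigl(h(A\setminus\{a\})\bigr)=1-d_U(E_a)<1\leq h\,d_L(A\setminus\{a\}).
\]
By Lemma~\ref{lem:kneser}(i), the infinite set $E_a$ is eventually periodic, so it contains an infinite arithmetic progression. This contradicts Lemma~\ref{lem:upper}.

Suppose next that $A$ has bounded gaps, and take $a,y_1,y_2,\ldots$ from Lemma~\ref{lem:gaps}. For some $1\leq\ell\leq h$, the set
\[
E=E_a\cap\bigl(\ell a+(h-\ell)(A\setminus\{a\})\bigr)
\]
has positive upper density. Replacing each of the $\ell$ copies of $a$ by $a+y_j-y_i$, we see that $E+\ell(y_j-y_i)\subseteq h(A\setminus\{a\})$ for $i<j$. Hence the translates $E+\ell y_i$ are pairwise disjoint. It follows that $rE(x)\leq x+O_r(1)$ for every $r\in\N$, contrary to $d_U(E)>0$.

Finally, $A(x)=\alpha x+O(1)$ would force $\alpha>0$, since $A$ is infinite, and would then give bounded gaps.

(ii) Lemma~\ref{lem:upper} gives $d_U(A)<1/h$. If $h=2$, then $E_a\subseteq a+A$. So $A$ contains an infinite arithmetic progression and has bounded gaps, contrary to (i).
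\end{proof}

\section{Proof of Theorem~\ref{thm4}}

We combine the deletion argument of Erd\H{o}s and Nathanson \cite[Theorem 1]{EN} with Lemma~\ref{lem:greedy}. All the sets in this section are defined afresh.

\begin{proof}[Proof of Theorem~\ref{thm4}]
Fix a multiple $Q>1/\alpha$ of $h$ and an integer $m>k!\,Q^{k-1}$. Let $c_1,c_2,\ldots$ list the positive integers congruent to $0$ or $1$ modulo $h$, each infinitely often. Choose a lacunary set
\[
B=F\cup U_1\cup U_2\cup\cdots
\]
of integers congruent to $0$ or $1$ modulo $h$, with each block lying entirely below the next, as follows. The block $F$ has exactly $m$ elements in each class modulo $Q$ that is $0$ or $1$ modulo $h$. The block $U_s$ has $k$ elements, all at least $8c_s$, and
\[
w_s=c_s+\sum_{u\in U_s}u\equiv-1\pmod h.
\]
Put $H_s=\bigl((w_s-kB)\cap\N\bigr)\setminus\{c_s\}$. By Lemma~\ref{lem:lac}(ii),
\[
H_s\subseteq\left[\tfrac38\min U_s,\,w_s\right]\subseteq(c_s,w_s].
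\]
Since $w_s\leq2\max U_s$ and $\min U_{s+1}\geq8\max U_s$, we also have
\begin{equation}\label{eq:sep}
x'-x\geq w_s/2\geq x/2\qquad(x\in H_s,\ x'\in H_t,\ s<t).
\end{equation}

Call $x\in h\N$ available if $x\notin H_s$ for every $s$ with $c_s\in A$. This depends only on $A\cap[1,x-1]$. Define $A\subseteq\N$ recursively by putting $x$ in $A$ if and only if $x\in B$, or $x$ is available and either $Q\mid x$ or $A(x-1)<\alpha x$.

We first show that $A$ is an asymptotic basis. Let $n$ be large. Its class modulo $Q$ is a sum of $k$ classes that are $0$ or $1$ modulo $h$. By Lemma~\ref{lem:lac}(i), there are at least $m^k/k!>|F|^{k-1}$ numbers $\sigma\in kF$ with $Q\mid n-\sigma$. If one of the corresponding numbers $n-\sigma$ is available, then $n\in hA$. Otherwise, by \eqref{eq:sep}, they all lie in a single set $H_s$, and $c_s\in A$. Then all these $\sigma$ lie in $n-w_s+kB$. Lemma~\ref{lem:lac}(iii) forces $n=w_s\in c_s+kB\subseteq hA$.

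Next let $a\in A$, and let $s$ be one of the infinitely many indices with $c_s=a$. In a representation of $w_s$ by $h$ elements of $A$, exactly $k$ summands are $1$ modulo $h$, and these lie in $B$. The remaining summand is $a$ or lies in $H_s$. In the latter case it is not available, so it also lies in $B$. By Lemma~\ref{lem:lac}(ii), the summands are then the $k$ elements of $U_s$ and $a$. Hence $w_s\in E_a$, and $A$ is minimal.

Finally, apply Lemma~\ref{lem:greedy} with $f(n)=\alpha n$, $S=B\cup Q\N$ and $T=\bigcup_sH_s$. By \eqref{eq:sep} and $w_s\geq2^s$, an interval of $\ell$ integers meets $O(\log2\ell)$ of the sets $H_s$. By Lemma~\ref{lem:lac}(iv), it contains $O((\log2\ell)^h)$ elements of $B\cup T$. Since $1/Q<\alpha<1/h$, we have, uniformly for integers $0\leq y\leq x$,
\[
S(x)-S(y)\leq\alpha(x-y)+O(1),\qquad
T(x)-T(y)\leq\Bigl(\frac1h-\alpha\Bigr)(x-y)+O(1).
\]
Lemma~\ref{lem:greedy} now gives $A(x)=\alpha x+O(1)$.
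\end{proof}

\end{document}
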